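\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remarks}[theorem]{\bf Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{Long sets of lengths with nearly maximal elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a transfer Krull monoid over a finite abelian group $G$ which is neither cyclic nor an elementary $2$-group. We prove the conjecture of Geroldinger and Zhong that $\Delta_{\rho}(H)=\{1\}$. More generally, for every $\varepsilon>0$, all sets of lengths with elasticity at least $\rho(H)-1/2+\varepsilon$ are intervals up to bounded initial and end parts, and $1/2$ is the largest constant for which this holds for all such groups. The proof rests on a description of the Davenport constant of the symmetric subsets of $G$ whose set of distances does not contain $1$.
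\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $H$ be an atomic monoid. The set of lengths $\mathsf L(a)$ of a non-unit $a\in H$ consists of all $k\in\N$ such that $a$ is a product of $k$ atoms, and $\mathcal L(H)$ is the family of all sets of lengths. The quotient $\rho(L)=\sup L/\min L$ is the elasticity of $L\in\mathcal L(H)$, and the supremum of these quotients is the elasticity $\rho(H)$. Geroldinger and Zhong \cite{GZ} initiated the study of the sets of lengths at which this supremum is attained. They introduced the set $\Delta_\rho(H)$ of those $d\in\N$ for which there are arbitrarily long almost arithmetical progressions $L\in\mathcal L(H)$ with difference $d$ and with $\rho(L)=\rho(H)$.

Suppose that $H$ is a transfer Krull monoid over a finite abelian group $G$ with $|G|>4$. The classical example is the monoid of non-zero elements of a ring of algebraic integers with class group $G$. Then $H$ has the same sets of lengths as the monoid of zero-sum sequences over $G$, and $\rho(H)=\mathsf D(G)/2$, where $\mathsf D(G)$ is the Davenport constant. It was conjectured in \cite[Conjecture 3.20]{GZ} that
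\begin{equation}\label{conj}
\Delta_\rho(H)=\{1\}\quad\Longleftrightarrow\quad G\text{ is neither cyclic nor an elementary $2$-group}.
\end{equation}
The implication from left to right was proved in \cite{GZ}. The converse was obtained there for groups of rank two, for the groups $C_2\oplus C_2\oplus C_{2n}$, and for the groups $C_{p^k}^r$. Bashir, Geroldinger, and Zhong \cite{BGZ} restated the problem in terms of minimal zero-sum sequences of length $\mathsf D(G)$. They solved it for $p$-groups with $\gcd(\exp(G)-2,\mathsf D(G)-2)=1$, for the groups $C_{p^{s_1}}^{r_1}\oplus C_{p^{s_2}}^{r_2}$ with $s_1\mid s_2$, for certain groups of exponent $pq$, and for $\exp(G)\in[3,11]\setminus\{8\}$. Yazdonov \cite{Ya} showed, under an additional hypothesis on $G$, that almost all sets of lengths with maximal elasticity are intervals. Detailed results for $C_3^3$ and $C_4^3$ are given in \cite{GHZ,GLY}. The main difficulty in the general case has been that the value of $\mathsf D(G)$ and the structure of the extremal sequences are unknown (see \cite{GQW} for recent counterexamples to conjectures on the orders of their terms).

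In this paper we prove \eqref{conj} for all groups (Corollary \ref{cor:conj}), and we show that the phenomenon is not confined to the maximal elasticity. Let $G$ be neither cyclic nor an elementary $2$-group. Our main result, Theorem \ref{thm:main}, provides a constant $M$ such that every $L\in\mathcal L(H)$ satisfies
\[
[\min L+M,\ \max L-M]\subset L\qquad\text{or}\qquad \max L\le\Big(\rho(H)-\frac12\Big)\min L+M .
\]
For the groups $C_2\oplus C_{2n}$ with $n\ge2$, the constant $1/2$ cannot be increased (Remarks \ref{rem}).

We do not attempt to describe the extremal sequences. Instead, in Section \ref{sec3} we start from a subset $G_0=-G_0$ whose set of distances does not contain $1$, and we show that the cyclic groups generated by its elements can intersect only in a very restricted way. It follows that the maximal length of a minimal zero-sum sequence over $G_0$ is attained by a sequence of one of two explicit types (Theorem \ref{thm:structure} and Corollary \ref{cor:threshold}). The calculations with independent elements are variants of those in \cite[Lemma 3.10]{GZ}. The new points are Lemma \ref{lem:independent}, which reduces the general situation to the independent one, and the resulting structure theory. In Section \ref{sec4} we pass to arbitrary subsets and then to sets of lengths.

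\section{Background on sets of lengths and zero-sum sequences}\label{sec2}

We use the notation of \cite{GHK,GZ}. For $a,b\in\Z$ we write $[a,b]=\{x\in\Z\mid a\le x\le b\}$. If $L\subset\Z$ is finite, then $\Delta(L)$ is the set of differences of consecutive elements of $L$. We call $L$ an \emph{almost arithmetical progression} (AAP) with difference $d\in\N$, length $\ell\in\N_0$, and bound $M\in\N_0$ if
\[
L=y+(L'\cup\{0,d,\ldots,\ell d\}\cup L'')\subset y+d\Z
\]
for some $y\in\Z$, $L'\subset[-M,-1]$, and $L''\subset\ell d+[1,M]$. Units have the set of lengths $\{0\}$, and $\rho(\{0\})=1$. The set of distances $\Delta(H)$ of a monoid $H$ with finite sets of lengths is the union of the sets $\Delta(L)$ with $L\in\mathcal L(H)$.

\begin{definition}[{\cite[Definition 2.1]{GZ}}]
An integer $d\in\N$ belongs to $\Delta_\rho(H)$ if, for each $k\in\N$, some $L\in\mathcal L(H)$ with $\rho(L)=\rho(H)$ is an AAP with difference $d$ and length at least $k$.
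\end{definition}

Throughout, $G$ is an additive finite abelian group. Non-zero elements $e_1,\ldots,e_r\in G$ are \emph{independent} if the sum $\la e_1\ra+\ldots+\la e_r\ra$ is direct. In this case every $x\in\la e_1,\ldots,e_r\ra$ has a unique representation $x=\sum_{i=1}^r j_ie_i$ with $j_i\in[0,\ord(e_i)-1]$, and we call $j_i$ the \emph{$e_i$-coordinate} of $x$.

Let $G_0\subset G$. A \emph{sequence} over $G_0$ is an element $S=g_1\cdot\ldots\cdot g_\ell$ of the free abelian monoid $\mathcal F(G_0)$. It has length $|S|=\ell$, sum $\sigma(S)=g_1+\ldots+g_\ell$, and support $\supp(S)=\{g_1,\ldots,g_\ell\}$. The multiplicity of $g$ in $S$ is $\mathsf v_g(S)$, and $-S=(-g_1)\cdot\ldots\cdot(-g_\ell)$. We call $S$ zero-sum free if no nonempty subsequence has sum zero. The sequences with sum zero form the monoid $\mathcal B(G_0)$. Its atoms are the minimal zero-sum sequences. They form a finite set $\mathcal A(G_0)$, and their maximal length is the \emph{Davenport constant} $\mathsf D(G_0)$. We write $\mathcal L(G_0)$, $\Delta(G_0)$, and $\rho(G_0)$ for the invariants of $\mathcal B(G_0)$. If $G_1\subset G_0$, then $\mathcal L(G_1)\subset\mathcal L(G_0)$ and $\Delta(G_1)\subset\Delta(G_0)$.

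We shall use the following standard facts (see \cite[Chapters 1, 3, and 5]{GHK}).
\begin{itemize}
\item A zero-sum free sequence over $G$ has length at most $\mathsf D(G)-1$. We have $\exp(G)\le\mathsf D(G)\le|G|$, and $\mathsf D(G)=\exp(G)$ only if $G$ is cyclic.
\item If $|G|\ge3$, then $\rho(G)=\mathsf D(G)/2$ and $\Delta(G)\subset[1,\mathsf D(G)-2]$.
\item If $\Delta(G_0)\ne\emptyset$, then $\min\Delta(G_0)=\gcd\Delta(G_0)$.
\end{itemize}
By the last fact, $1\notin\Delta(G_0)$ holds if and only if there is an integer $d\ge2$ such that
\begin{equation}\label{eq:d}
k\equiv\ell\pmod d\quad\text{for all $B\in\mathcal B(G_0)$ and all $k,\ell\in\mathsf L(B)$}.
\end{equation}

An atomic unit-cancellative monoid $H$ is a \emph{transfer Krull monoid over $G_0$} if it admits a weak transfer homomorphism to $\mathcal B(G_0)$. The only consequence needed here is that $\mathcal L(H)=\mathcal L(G_0)$ (\cite[Lemma 4.2]{Ge}). For instance, a commutative Krull monoid with class group $G$ is transfer Krull over the set of classes which contain prime divisors.

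Let $K\subset G$ be a subgroup. A sequence $S$ over $G$ is an \emph{atom modulo $K$} if its image over $G/K$ is a minimal zero-sum sequence. Thus $S$ is nonempty, $\sigma(S)\in K$, and no proper nonempty subsequence of $S$ has its sum in $K$. The next two lemmas collect well-known arguments.

\begin{lemma}\label{lem:basic}
Let $K'\subset K\subset G$ be subgroups.
\begin{enumerate}
\item Let $S$ be an atom modulo $K$, and let $T\in\mathcal F(K)$ have no nonempty subsequence with sum in $K'$. If $\sigma(ST)\in K'$, then $ST$ is an atom modulo $K'$.
\item Every $A\in\mathcal A(G)$ is a product of at most $|K|$ atoms modulo $K$.
\item Let $U\in\mathcal A(G)$ with $|U|=\mathsf D(G)$. If $K\ne G$ and precisely $t$ terms of $U$ lie outside $K$, then $2^{t-1}\ge(G:K)$. In particular, $\la\supp(U)\ra=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $S=S_1S_2$ and $T=T_1T_2$ with $\sigma(S_1T_1),\sigma(S_2T_2)\in K'$. Then $\sigma(S_1),\sigma(S_2)\in K$, so some $S_i$ is empty. For this index $\sigma(T_i)\in K'$, so $T_i$ is empty too.

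2. Write $A=S_1\cdot\ldots\cdot S_t$ with atoms $S_i$ modulo $K$. Then $\sigma(S_1)\cdot\ldots\cdot\sigma(S_t)\in\mathcal A(K)$, whence $t\le\mathsf D(K)\le|K|$.

3. Let $h$ be a term of $U$ and $V=Uh^{-1}$. Then $V$ is zero-sum free, whereas $V\cdot(-x)$ is not zero-sum free for any $x\in G$. So every element of $G$ is the sum of a possibly empty subsequence of $V$. In particular $t\ge1$, and we may choose $h\notin K$. Then these sums meet at most $2^{t-1}$ cosets of $K$.
\end{proof}

\begin{lemma}\label{lem:cancel}
If $W,B'\in\mathcal B(G)$ and $B=WB'$, then
\[
\min\mathsf L(B')\le\min\mathsf L(B)+|W|\,\mathsf D(G)\quad\text{and}\quad\max\mathsf L(B')\ge\max\mathsf L(B)-|W| .
\]
\end{lemma}

\begin{proof}
In a factorization of $B$ of length $\ell$, choose at most $|W|$ atoms whose product $W'$ is divisible by $W$. Then $W'W^{-1}$ is a zero-sum sequence of length at most $|W|\mathsf D(G)$. Replacing the chosen atoms by a factorization of $W'W^{-1}$, we obtain a factorization of $B'$ whose length lies in $[\ell-|W|,\ell+|W|\mathsf D(G)]$.
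\end{proof}

\section{Subsets without distance one}\label{sec3}

For $G_0\subset G$ we set
\[
G_0^{\pm}=\{g\in G_0\setminus\{0\}\mid -g\in G_0\}.
\]
In this section we bound the length of the atoms over $G_0\cap\la G_0^\pm\ra$ in the case $1\notin\Delta(G_0)$. All the arithmetical information enters through the following congruence.

\begin{lemma}\label{lem:coordinate}
Let $G_0\subset G$ and $d\ge2$ satisfy \eqref{eq:d}. Let $e_1,\ldots,e_r\in G_0^\pm$ be independent, and let $S\in\mathcal F(G_0)$ be an atom modulo $\la e_1,\ldots,e_r\ra$. Then every non-zero coordinate of $\sigma(S)$ is congruent to $1$ modulo $d$.
\end{lemma}

\begin{proof}
Let $j_1,\ldots,j_r$ be the coordinates of $\sigma(S)$, and suppose that $j_1\ne0$. We set $n=\ord(e_1)$ and $T=\prod_{i=2}^r(-e_i)^{j_i}$. By Lemma \ref{lem:basic}.1 with $K'=\{0\}$, the sequences $A=S(-e_1)^{j_1}T$ and $A'=Se_1^{n-j_1}T$ lie in $\mathcal A(G_0)$. Since
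\[
A'\cdot\big((-e_1)e_1\big)^{j_1}=A\cdot e_1^{n},
\]
we obtain $1+j_1\equiv2\pmod d$.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $G_0\subset G$ with $1\notin\Delta(G_0)$, let $Y\subset G_0^\pm$, and let $S\in\mathcal F(G_0)$ be an atom modulo $\la Y\ra$. If $\sigma(S)\notin\la Y\setminus\{y\}\ra$ for all $y\in Y$, then $Y$ is independent.
\end{lemma}

\begin{proof}
Let $d\ge2$ satisfy \eqref{eq:d}. Assume to the contrary that $Y$ is not independent, and let $Z\subset Y$ be a minimal subset which is not independent. Then $Z=\{h,e_1,\ldots,e_r\}$, where $r\ge1$ and $e_1,\ldots,e_r$ are independent. Let $K=\la e_1,\ldots,e_r\ra$, and let $k$ be the order of $h+K$ in $G/K$. As $Z$ is not independent, $kh$ is a non-zero element of $K$. After renumbering, its $e_1$-coordinate is non-zero.

Choose a shortest $T\in\mathcal F(Y\setminus Z)$ with $\sigma(ST)\in\la Z\ra$. No nonempty subsequence of $T$ has its sum in $\la Z\ra$, so $R=ST$ is an atom modulo $\la Z\ra$ by Lemma \ref{lem:basic}.1. The hypothesis on $\sigma(S)$ implies that
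\begin{equation}\label{eq:R}
\sigma(R)\notin\la Z\setminus\{z\}\ra\quad\text{for all }z\in Z.
\end{equation}
In particular $\sigma(R)\notin K$, so there is a $b\in[1,k-1]$ with $\sigma(R)+bh\in K$. Again by Lemma \ref{lem:basic}.1, both
\[
Rh^b\quad\text{and}\quad R(-h)^{k-b}
\]
are atoms modulo $K$, and their terms lie in $G_0$. Let $j$ and $j'$ be the $e_1$-coordinates of their sums. They are non-zero by \eqref{eq:R} with $z=e_1$, and they are distinct because the two sums differ by $kh$.

The sequences $h^k$ and $(-h)^k$ are also atoms modulo $K$, and the sum of one of them has $e_1$-coordinate $|j-j'|$. Three applications of Lemma \ref{lem:coordinate} give
\[
j\equiv j'\equiv|j-j'|\equiv1\pmod d,
\]
which is impossible for $d\ge2$.
\end{proof}

The doubling step in the next proof follows the idea of \cite[Lemma 3.10]{GZ}.

\begin{proposition}\label{prop:intersection}
Let $G_0\subset G$ with $1\notin\Delta(G_0)$, let $f\in G_0$, and let $Y\subset G_0^\pm$. If the group $\la f\ra\cap\la Y\ra$ has more than two elements, then it is contained in $\la g\ra$ for some $g\in Y$.
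\end{proposition}

\begin{proof}
Let $d\ge2$ satisfy \eqref{eq:d}, and let $a\in\N$ be minimal with $af\in\la Y\ra$. Then $af$ generates $\la f\ra\cap\la Y\ra$, whence $2af\ne0$. Choose a minimal subset $E=\{e_1,\ldots,e_r\}\subset Y$ with $af\in\la E\ra$. The sequence $f^a$ is an atom modulo $\la E\ra$, so $E$ is independent by Lemma \ref{lem:independent}. We have to show that $r=1$.

Assume that $r\ge2$, and set $n_i=\ord(e_i)$. Replacing $e_i$ by $-e_i\in G_0^\pm$ where necessary, we obtain
\[
af=j_1e_1+\ldots+j_re_r\quad\text{with}\quad1\le j_i\le n_i/2\ \text{ for all }i\in[1,r].
\]
Since $2af\ne0$, we may suppose that $2j_1<n_1$. We consider
\[
W=f^{2a}e_2^{\,n_2-2j_2}\quad\text{and}\quad K=\la e_i\mid i\ne2\ra .
\]
Then $\sigma(W)=\sum_{i\ne2}2j_ie_i\in K$. Suppose that $xf+ye_2\in K$ with $x\in[0,2a]$ and $y\in[0,n_2-2j_2]$. Then $xf\in\la E\ra$, so $x\in\{0,a,2a\}$ and $y\equiv-(x/a)j_2\pmod{n_2}$. The case $x=a$ would require $y\ge n_2-j_2$, which is too large. The other two cases yield the empty sequence and $W$ itself. Thus $W$ is an atom modulo $K$.

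Lemma \ref{lem:coordinate}, applied to $f^a$ and to $W$, now gives $j_1\equiv1$ and $2j_1\equiv1\pmod d$, a contradiction.
\end{proof}

We give a name to this intersection property. The two lemmas which follow do not involve sets of lengths.

\begin{definition}
A subset $Y\subset G$ is \emph{nested} if, for every $f\in Y$ and every nonempty $Z\subset Y$, there is a $g\in Z$ with $\la f\ra\cap\la Z\ra\subset\la g\ra$. It is \emph{almost nested} if such a $g$ exists whenever $|\la f\ra\cap\la Z\ra|>2$.
\end{definition}

Both properties pass to subsets. For non-zero $g,h\in G$ we write $g\sim h$ if $\la g\ra\cap\la h\ra\ne\{0\}$. For a nonempty subset $Y\subset G$ we set
\[
\widehat Y=\bigcup_{g\in Y}\la g\ra\quad\text{and}\quad\mathsf n(Y)=\max\{\ord(g)\mid g\in Y\}.
\]

\begin{lemma}\label{lem:classes}
Let $Y\subset G\setminus\{0\}$ be almost nested.
\begin{enumerate}
\item The relation $\sim$ is an equivalence relation on $Y$. Every equivalence class $P$ is nested and satisfies $\bigcap_{g\in P}\la g\ra\ne\{0\}$.
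\item Let $P$ be an equivalence class. Then $\la P\ra\cap\la Y\setminus P\ra$ is contained in $\la g\ra$ for every $g\in P$. This group has at most two elements, and it is trivial if $Y$ is nested.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts rest on the following assertion.
\begin{enumerate}
\item[\bf A.] Let $f\in Y$ and $Z\subset Y$, and suppose that $f\sim h$ for some $h\in Z$. Then $\la f\ra\cap\la Z\ra=\la f\ra\cap\la g\ra$ for some $g\in Z$ with $f\sim g$.
\end{enumerate}
Indeed, if $|\la f\ra\cap\la Z\ra|>2$, this holds by definition, and otherwise we can take $g=h$.

1. Fix $f\in Y$. Applying {\bf A} to sets $Z$ with two elements, we see that the groups $\la f\ra\cap\la g\ra$, where $g\in Y$ and $g\sim f$, form a chain. Its smallest member is non-trivial and is contained in $\la g\ra$ for all these $g$. This proves transitivity and the assertion on the intersection. The classes are nested by {\bf A}.

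2. Let $g\in P$, $Q=Y\setminus P$, and $x\in\la P\ra\cap\la Q\ra$. Choose a minimal set $P'$ such that $g\in P'\subset P$ and $x\in\la P'\ra$. Assume that there is an $f\in P'\setminus\{g\}$, and write $x=af+x'$ with $a\in\Z$ and $x'\in\la P'\setminus\{f\}\ra$. The set $Z=Q\cup(P'\setminus\{f\})$ contains $g$, and $af\in\la Z\ra$. By {\bf A}, we have $af\in\la g'\ra$ for some $g'\in Z$ with $g'\sim f$. Then $g'\in P'\setminus\{f\}$, whence $x\in\la P'\setminus\{f\}\ra$, contrary to the choice of $P'$.

Therefore $\la P\ra\cap\la Q\ra=\la g\ra\cap\la Q\ra$. If this group is non-trivial, then it is not contained in $\la h\ra$ for any $h\in Q$. So the remaining assertions follow from the definitions.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $Y\subset G$ be nonempty and nested, and let $C$ be a subgroup of $\bigcap_{g\in Y}\la g\ra$. If $S\in\mathcal F(\widehat Y)$ is an atom modulo $C$, then $|S|\le\mathsf n(Y)/|C|$.
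\end{lemma}

\begin{proof}
We proceed by induction on $|G|$ and distinguish two cases.

\smallskip\noindent
CASE 1: \ $C\ne\{0\}$.

Let $\varphi\colon G\to G/C$ be the canonical map and $Y'=\varphi(Y)$. For $f\in Y$ and $\emptyset\ne Z\subset Y$, both $\la f\ra$ and $\la Z\ra$ contain $C$, so that
\[
\la\varphi(f)\ra\cap\la\varphi(Z)\ra=(\la f\ra\cap\la Z\ra)/C .
\]
Hence $Y'$ is nested. Moreover, $\mathsf n(Y')=\mathsf n(Y)/|C|$ and $\varphi(S)\in\mathcal A(\widehat{Y'})$. The induction hypothesis, applied to $G/C$ and its trivial subgroup, yields the assertion.

\smallskip\noindent
CASE 2: \ $C=\{0\}$.

The assertion is clear if $|S|=1$, and this covers the trivial group. Otherwise all terms of $S$ are non-zero, and we may suppose that $0\notin Y$. By Lemma \ref{lem:classes}.2, the sum of the groups $\la P\ra$, taken over the classes $P$ of $Y$, is direct. Since $S$ is a minimal zero-sum sequence, it follows that $S\in\mathcal F(\widehat P)$ for a single class $P$. The group $C'=\bigcap_{g\in P}\la g\ra$ is non-trivial by Lemma \ref{lem:classes}.1. By Lemma \ref{lem:basic}.2, $S$ is a product of at most $|C'|$ atoms modulo $C'$, and by CASE 1 each of them has length at most $\mathsf n(P)/|C'|$. Thus $|S|\le\mathsf n(P)\le\mathsf n(Y)$.
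\end{proof}

The intersections of order two which are permitted by Proposition \ref{prop:intersection} lead to the following configurations.

\begin{definition}
Let $s\ge3$ and $m_1,\ldots,m_s\in\N$. A tuple $(g_1,\ldots,g_s)\in G^s$ is a \emph{binary circuit of type $(m_1,\ldots,m_s)$} if $\ord(g_i)=2m_i$ for all $i\in[1,s]$ and if the solutions of
\[
x_1g_1+\ldots+x_sg_s=0\quad\text{with}\quad x_i\in[0,2m_i-1]
\]
are precisely $(0,\ldots,0)$ and $(m_1,\ldots,m_s)$.
\end{definition}

For such a tuple, $g_1^{m_1}\cdot\ldots\cdot g_s^{m_s}$ is an atom of length $m_1+\ldots+m_s$. So both bounds in the next theorem are themselves lengths of atoms over $G_0$.

\begin{theorem}\label{thm:structure}
Let $G_0\subset G$ with $1\notin\Delta(G_0)$, and let $A\in\mathcal A(G_0)$ with $|A|\ge2$ and $\supp(A)\subset\la G_0^\pm\ra$. Then at least one of the following statements holds.
\begin{enumerate}
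\item[(a)] $|A|\le\ord(g)$ for some $g\in G_0^\pm$.
\item[(b)] $|A|\le m_1+\ldots+m_s$, where $(m_1,\ldots,m_s)$ is the type of a binary circuit with entries in $G_0^\pm$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:intersection}, the set $Y=G_0^\pm$ is almost nested. Let $f$ be a term of $A$, so that $0\ne f\in\la Y\ra$. If $\ord(f)=2$, then $f\in Y$. If $\ord(f)>2$, then $f\in\widehat Y$ by Proposition \ref{prop:intersection}. Hence
\[
A=A_1\cdot\ldots\cdot A_s\quad\text{with nonempty }A_i\in\mathcal F(\widehat{P_i}),
\]
where $P_1,\ldots,P_s$ are distinct equivalence classes of $Y$. These classes are nested by Lemma \ref{lem:classes}.1. If $s=1$, then Lemma \ref{lem:nested} gives (a).

Suppose that $s\ge2$, and let $i\in[1,s]$. Then $c_i=\sigma(A_i)$ is a non-zero element of $K_i=\la P_i\ra\cap\la Y\setminus P_i\ra$. Lemma \ref{lem:classes}.2 shows that
\[
K_i=\{0,c_i\}\subset\la g\ra\quad\text{for all }g\in P_i .
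\]
If a proper nonempty subsequence of $A_i$ had its sum in $K_i$, then either this subsequence or its complement in $A_i$ would have sum zero. Thus $A_i$ is an atom modulo $K_i$. Choose $g_i\in P_i$ of maximal order. This order is even, say $\ord(g_i)=2m_i$, and $c_i=m_ig_i$. Lemma \ref{lem:nested} yields $|A_i|\le m_i$, whence $|A|\le m_1+\ldots+m_s$.

It remains to check that $(g_1,\ldots,g_s)$ is a binary circuit. Since $A$ is an atom, so is $c_1\cdot\ldots\cdot c_s$. If $s=2$, then $c_1=c_2$ and hence $g_1\sim g_2$, a contradiction. So $s\ge3$. If $\sum_{i=1}^sx_ig_i=0$ with $x_i\in[0,2m_i-1]$, then $x_ig_i\in K_i$, that is, $x_i\in\{0,m_i\}$ for all $i$. By the minimality of $c_1\cdot\ldots\cdot c_s$, either all $x_i$ vanish or none does.
\end{proof}

For $G_0=\supp\big((-U)U\big)$, the next corollary is the statement of \cite[Conjecture 1.1]{BGZ}.

\begin{corollary}\label{cor:maximal}
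Suppose that $G$ is neither cyclic nor an elementary $2$-group. Let $G_0\subset G$, and let $U\in\mathcal A(G_0)$ with $|U|=\mathsf D(G)$ and $\supp(U)\subset\la G_0^\pm\ra$. Then $1\in\Delta(G_0)$.
\end{corollary}

\begin{proof}
Assume that $1\notin\Delta(G_0)$. Since $G$ is not cyclic, we have $|U|>\exp(G)$. So Theorem \ref{thm:structure} provides a binary circuit $(g_1,\ldots,g_s)$ of type $(m_1,\ldots,m_s)$ with $\mathsf D(G)\le m_1+\ldots+m_s$. We may suppose that $m_1$ is the smallest of the $m_i$. The sequence $g_1^{m_1-1}\prod_{i=2}^sg_i^{2m_i-1}$ is zero-sum free, whence
\[
m_1+\sum_{i=2}^s(2m_i-1)\le\mathsf D(G)\le\sum_{i=1}^sm_i .
\]
This forces $m_1=\ldots=m_s=1$ and $s=\mathsf D(G)$. Thus $g_1\cdot\ldots\cdot g_s$ is an atom of length $\mathsf D(G)$ all of whose terms have order two. By Lemma \ref{lem:basic}.3, $G$ is an elementary $2$-group, a contradiction.
\end{proof}

Theorem \ref{thm:structure} also tells exactly how long a minimal zero-sum sequence $U$ has to be in order to force $1\in\Delta\big(\supp((-U)U)\big)$.

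\begin{corollary}\label{cor:threshold}
The maximum of $\mathsf D(G_0)$, taken over all nonempty subsets $G_0=-G_0$ of $G$ with $1\notin\Delta(G_0)$, is the largest of the following numbers:
\begin{enumerate}
\item[(a)] the orders $\ord(g)\ne3$, where $g\in G$;
\item[(b)] the sums $m_1+\ldots+m_s$, where $(m_1,\ldots,m_s)$ is the type of a binary circuit in $G$ and $\gcd(s-2,m_1-1,\ldots,m_s-1)>1$.
\end{enumerate}
In particular, if the Sylow $2$-subgroup of $G$ is cyclic or trivial, then $1\in\Delta\big(\supp((-U)U)\big)$ for every $U\in\mathcal A(G)$ with $|U|>\exp(G)$.
\end{corollary}

\begin{proof}
Let $g\in G$ have order $n$. Then $\Delta(\{g,-g\})$ is empty for $n\le2$. For $n\ge3$ it equals $\{n-2\}$, because the only atoms are $g^n$, $(-g)^n$, and $(-g)g$. We also need the corresponding fact for binary circuits.
\begin{enumerate}
\item[\bf A.] Let $(g_1,\ldots,g_s)$ be a binary circuit of type $(m_1,\ldots,m_s)$ and $G_1=\{\pm g_1,\ldots,\pm g_s\}$. Then $\min\Delta(G_1)$ equals $\delta=\gcd(s-2,m_1-1,\ldots,m_s-1)$.
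\end{enumerate}

\noindent{\it Proof of} {\bf A}. By the definition of a binary circuit, the sets $\{g_i,-g_i\}$ are pairwise disjoint, and the atoms over $G_1$ are
\[
(-g_i)g_i,\qquad(\pm g_i)^{2m_i},\qquad\text{and}\qquad\prod_{i=1}^s(\epsilon_ig_i)^{m_i}\ \text{ with }\epsilon_i\in\{1,-1\}.
\]
Let $W=\prod_{i=1}^sg_i^{m_i}$, and let $W_i$ arise from $W$ by replacing $g_i^{m_i}$ with $(-g_i)^{m_i}$. The equations
\[
W^2=\prod_{i=1}^sg_i^{2m_i}\quad\text{and}\quad W\big((-g_i)g_i\big)^{m_i}=W_i\,g_i^{2m_i}
\]
show that $\Delta(G_1)\ne\emptyset$ and that $\min\Delta(G_1)$ divides $\delta$.

Conversely, set $\alpha_1=(3-s)/(2m_1)$ and $\alpha_i=1/(2m_i)$ for $i\ge2$. Then $2m_i\alpha_i\equiv1\pmod\delta$ for all $i$. So there is a homomorphism $\lambda\colon\mathcal F(G_1)\to\Q/\delta\Z$ with $\lambda(g_i)=\alpha_i+\delta\Z$ and $\lambda(-g_i)=1-\alpha_i+\delta\Z$; the two values agree if $m_i=1$. As $m_i\equiv1\pmod\delta$, we have $\lambda((-g_i)^{m_i})=\lambda(g_i^{m_i})$. Together with $\sum_{i=1}^sm_i\alpha_i=1$, this shows that $\lambda$ maps every atom to $1+\delta\Z$. Hence $\delta$ divides all distances, and {\bf A} is proved.

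\smallskip
Thus every number in (a) and (b) is the length of an atom over a set $G_1=-G_1$ with $1\notin\Delta(G_1)$. Conversely, let $G_0=-G_0$ with $1\notin\Delta(G_0)$. Then $G_0\subset\la G_0^\pm\ra$, so Theorem \ref{thm:structure} applies to every atom over $G_0$ of length at least two. Since $1\notin\Delta(G_1)$ for all $G_1\subset G_0$, the bound which it provides is one of the numbers in (a) and (b). The atom of length one is covered by $\ord(0)=1$.

Finally, a binary circuit yields two distinct elements $m_1g_1$ and $m_2g_2$ of order two. This implies the last assertion.
\end{proof}

\section{Transfer Krull monoids}\label{sec4}

We first remove the symmetry assumption on the subset. To estimate the elasticity we assign weights to the group elements, in the manner of the semi-length functions of Anderson and Anderson \cite{AA}.

\begin{theorem}\label{thm:gap}
Suppose that $G$ is neither cyclic nor an elementary $2$-group. If $G_0\subset G$ and $1\notin\Delta(G_0)$, then
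\[
\rho(G_0)\le\frac{\mathsf D(G)-1}{2}.
\]
\end{theorem}

\begin{proof}
We set $D=\mathsf D(G)$ and $K=\la G_0^\pm\ra$, and note that $D>\exp(G)\ge3$. Let $\eta=1/4$ if $(G:K)=2$, and let $\eta=1/3$ otherwise. We define a homomorphism $\omega\colon\mathcal F(G)\to(\Q,+)$ by its values on the elements $g\in G$:
\[
\omega(g)=\begin{cases}1&\text{if }g=0,\\ 1/2&\text{if }g\in K\setminus\{0\},\\ \eta&\text{if }g\notin K.\end{cases}
\]
It suffices to show that
\begin{equation}\label{eq:weight}
1\le\omega(A)\le(D-1)/2\quad\text{for all }A\in\mathcal A(G_0).
\end{equation}
Indeed, then every $B\in\mathcal B(G_0)$ satisfies $\max\mathsf L(B)\le\omega(B)\le\frac{D-1}{2}\min\mathsf L(B)$. Clearly \eqref{eq:weight} holds if $|A|=1$. So we suppose that all terms of $A$ are non-zero.

We begin with the lower bound. If $|A|=2$, then $\supp(A)\subset G_0^\pm$ and $\omega(A)=1$. The bound is obvious if $|A|\ge4$, and also if $|A|=3$ and $\eta=1/3$. If $|A|=3$ and $(G:K)=2$, then the number of terms outside $K$ is even, whence $\omega(A)\ge1/2+1/4+1/4=1$.

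The upper bound is obvious if $|A|\le D-1$. Let $|A|=D$, and let $t$ be the number of terms of $A$ outside $K$. Corollary \ref{cor:maximal} shows that $K\ne G$. By Lemma \ref{lem:basic}.3, we have $t\ge2$ if $(G:K)=2$ and $t\ge3$ if $(G:K)\ge3$. In both cases
\[
\omega(A)=\frac D2-t\Big(\frac12-\eta\Big)\le\frac{D-1}{2}.\qedhere
\]
\end{proof}

We come to our main result. For sets of lengths with elasticity $\mathsf D(G)/2$, its second statement was derived in \cite[Corollary 2.3]{BGZ} under the assumption that $\Delta_\rho\big(\mathcal B(G)\big)=\{1\}$.

\begin{theorem}\label{thm:main}
Let $H$ be a transfer Krull monoid over a subset of a finite abelian group $G$, and suppose that $G$ is neither cyclic nor an elementary $2$-group.
\begin{enumerate}
\item There is an $M\in\N$, depending only on $G$, such that every $L\in\mathcal L(H)$ satisfies
\[
[\min L+M,\ \max L-M]\subset L\qquad\text{or}\qquad\max L\le\frac{\mathsf D(G)-1}{2}\min L+M .
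\]
\item For every $\varepsilon>0$ there is an $M_\varepsilon\in\N$, depending only on $G$ and $\varepsilon$, such that every $L\in\mathcal L(H)$ with $\rho(L)\ge(\mathsf D(G)-1)/2+\varepsilon$ is an {\rm AAP} with difference $1$ and bound $M_\varepsilon$.
\item If $\rho(H)>(\mathsf D(G)-1)/2$, then $\Delta_\rho(H)=\{1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We set $D=\mathsf D(G)$ and recall that $\mathcal L(H)\subset\mathcal L(G)$.

1. Let $G_0\subset G$ with $1\in\Delta(G_0)$. Some element of $\mathcal B(G_0)$ has two factorizations whose lengths differ by one. Let $W_{G_0}$ be its $D$-th power. Then $\mathsf L(W_{G_0})$ contains an interval $[y,y+D]$ with $0\le y\le|W_{G_0}|$. We choose $N\in\N$ such that $|W_{G_0}|\le N$ for all these subsets $G_0$, and we set $M=N|G|D$.

Now let $B\in\mathcal B(G)$, $L=\mathsf L(B)$, and $G_0=\{g\in G\mid\mathsf v_g(B)\ge N\}$.

\smallskip\noindent
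CASE 1: \ $1\in\Delta(G_0)$.

Then $B=W_{G_0}B'$ with $B'\in\mathcal B(G)$. Since all distances of $\mathsf L(B')$ are smaller than $D$, we obtain
\[
[y+\min\mathsf L(B'),\ y+\max\mathsf L(B')]\subset[y,y+D]+\mathsf L(B')\subset L .
\]
By Lemma \ref{lem:cancel}, we have $y+\min\mathsf L(B')\le\min L+N(D+1)\le\min L+M$ and $y+\max\mathsf L(B')\ge\max L-N\ge\max L-M$. So the first alternative holds.

\smallskip\noindent
CASE 2: \ $1\notin\Delta(G_0)$.

In a shortest factorization of $B$, at most $N|G|$ atoms have a term outside $G_0$. Let $W$ be their product and $B'=BW^{-1}$. Then $|W|\le M$, $B'\in\mathcal B(G_0)$, and $\min\mathsf L(B')\le\min L$. Lemma \ref{lem:cancel} and Theorem \ref{thm:gap} yield
\[
\max L\le\max\mathsf L(B')+M\le\frac{D-1}{2}\min L+M .
\]

2. Let $M_\varepsilon$ be an integer with $M_\varepsilon\ge\max\{2M,\,DM/(2\varepsilon)\}$, and let $L$ be as in the statement. If $\max L-\min L\le M_\varepsilon$, then $L$ is an AAP with difference $1$, length $0$, and bound $M_\varepsilon$. Suppose that $\max L-\min L>M_\varepsilon$. The second alternative in 1.\ would give $\varepsilon\min L\le M$ and hence $\max L\le(D/2)\min L\le M_\varepsilon$. So $L$ contains the nonempty interval $[\min L+M,\max L-M]$, and the assertion follows.

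3. By \cite[Theorem 3.1.1 and Lemma 2.4.1]{GZ}, the set $\Delta_\rho(H)$ is nonempty for every transfer Krull monoid $H$ over a finite set with $\rho(H)>1$. Let $d\in\Delta_\rho(H)$. Then there are sets $L\in\mathcal L(H)$ of arbitrarily large cardinality which have elasticity $\rho(H)$ and are contained in a residue class modulo $d$. We apply 2.\ with $\varepsilon=\rho(H)-(D-1)/2$. As soon as $|L|>2M_\varepsilon+1$, such a set contains two consecutive integers. Thus $d=1$.
\end{proof}

\begin{corollary}\label{cor:conj}
For a transfer Krull monoid $H$ over a finite abelian group $G$ with $|G|>4$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\Delta_\rho(H)=\{1\}$.
\item[(b)] $G$ is neither cyclic nor an elementary $2$-group.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\rho(H)=\mathsf D(G)/2$, Theorem \ref{thm:main}.3 shows that (b) implies (a). The converse is due to Geroldinger and Zhong. By \cite[Theorems 3.13 and 3.14]{GZ}, we have $r-1\in\Delta_\rho(H)$ if $G\cong C_2^r$, and $n-2\in\Delta_\rho(H)$ if $G\cong C_n$. Both numbers exceed $1$ because $|G|>4$.
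\end{proof}

\begin{remarks}\label{rem}~

1. The bound $(\mathsf D(G)-1)/2$ in Theorems \ref{thm:gap} and \ref{thm:main} cannot be lowered in general. Let $G=C_2\oplus C_{2n}$ with $n\ge2$, so that $\mathsf D(G)=2n+1$ by \cite[Theorem 5.8.3]{GHK}, and let $g\in G$ have order $2n$. For every $k\in\N$, the set
\[
\mathsf L\big(g^{2nk}(-g)^{2nk}\big)=\{2k+(2n-2)i\mid i\in[0,k]\}
\]
is an arithmetical progression with difference $2n-2\ge2$ and elasticity $n=(\mathsf D(G)-1)/2$. We do not claim that the bound is attained for every group.

2. The last assertion of \cite[Corollary 4.6.2]{GZ}, which compares the monoid of $v$-invertible $v$-ideals of a weakly Krull monoid with the monoids $\mathcal B(G)$, was proved under the assumption of \eqref{conj}. By Corollary \ref{cor:conj}, it holds unconditionally.

3. If $G\cong C_2^r$ with $r\ge2$, then $\Delta_\rho\big(\mathcal B(G)\big)=\{1,r-1\}$ by \cite[Theorem 3.13]{GZ}. Thus $\Delta_\rho\big(\mathcal B(G)\big)$ is now known for every non-cyclic finite abelian group $G$. For cyclic groups it is related to continued fraction expansions (\cite[Theorem 3.17]{GZ}), and our results add nothing in that case.
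\end{remarks}

\end{document}
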